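\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Nil}{{\mathcal N}il}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\hra}{\hookrightarrow}

\begin{document}

\title[detection numbers of $p$--central groups]{A chain of ideals and the detection numbers of $p$--central groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be a prime and $G$ a finite group. Two numbers $d_0(G)$ and $d_1(G)$, due to Henn, Lannes, and Schwartz, measure how much of the cohomology of centralizers is needed to detect, and to reconstruct, $H^*(G;\F_p)$. Kuhn computed both when a Sylow subgroup of $G$ is $p$--central. We give a short proof of his theorem, for both numbers and all primes.

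We show directly that the cohomology of a $p$--central group has a finite chain of ideals whose quotients are suspensions of one unstable algebra, the image of restriction to the central elements of order $p$. Poincar\'e duality for a product of spheres modulo the group puts the highest suspension at the bottom of the chain. Both formulae then follow from long exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, groups are finite of order divisible by $p$, and cohomology has coefficients in $\F_p$. By Quillen's work, the elementary abelian $p$--subgroups $V<G$ determine $H^*(G)$ up to nilpotence. H.-W.~Henn, J.~Lannes, and L.~Schwartz \cite{hls} recovered the nilpotent part from the maps
$$ H^*(G) \ra \prod_V H^*(V) \otimes H^{\leq d}(C_G(V)).$$
Their number $d_0(G)$ is the first $d$ for which this map is injective, and $d_1(G)$ is the first $d$ for which it is an isomorphism onto the subalgebra of compatible families.

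A group is {\em $p$--central} if its elements of order $p$ all lie in its center. N.~Kuhn \cite[Thm.~2.9]{k1} found exact formulae for $d_0(G)$ and $d_1(G)$ whenever $G$ has a $p$--central Sylow subgroup. The purpose of this paper is to give a simpler proof of that theorem.

Kuhn's proof starts from the formula in \cite{hls} for the localizations of $H^*(G)$. It goes on to analyze the spectral sequence of a central extension, to apply the duality theorem of D.~Benson and J.~Carlson \cite{bc}, and to filter each layer of the nilpotent filtration. Idempotents in the double Burnside ring and in $\F_p[Out(P)]$ then carry the result from the Sylow subgroup $P$ to $G$. His later paper \cite{k2} reorganizes the calculation of $d_0$, using local cohomology and P.~Symonds' regularity theorem \cite{symonds}; see \cite{totaro,heard} for further work on $d_0$. We know of no second proof of the formula for $d_1$.

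None of these tools is used here. Our argument rests on one observation. Let $G$ be $p$--central, with maximal elementary abelian $p$--subgroup $C$, so that $H^*(G)$ is an $H^*(C)$--comodule. A primitive of largest degree is killed by the Steenrod operations of positive degree, and also by the kernel of restriction to $C$, because anything else would produce a primitive of larger degree. So it generates an ideal which is a suspension of the image of restriction. One can divide by this ideal and repeat.

From the theory of unstable modules we quote only the basic injectivity theorem for $H^*(V)$, recalled in \S\ref{U section}. The other inputs are Chern classes, Gysin sequences, Poincar\'e duality, and the transfer.

\section{Main Results} \label{main section}

\subsection{The invariants} \label{invariants subsection}

Let $\U$ be the category of unstable modules over the mod $p$ Steenrod algebra, and let $\Nil_d$ be its localizing subcategory generated by $d$--fold suspensions. For $M \in \U$ and $s=0,1$, let $d_sM$ be the least $d \geq 0$ such that
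$$ \Ext^i_{\U}(N,M) = 0 \quad \text{for all } i \leq s \text{ and all } N \in \Nil_{d+1}.$$
As in \cite{hls,k1}, the definition of $d_s(G)$ is $d_sH^*(G)$.

If $G$ is $p$--central, its elements of order dividing $p$ form a central subgroup $C=C(G)$, say of rank $c$. Let $K=K(G)$ be the image of $H^*(G) \ra H^*(C)$. There are a basis $x_1,\dots,x_c$ of $H^1(C)$ and numbers $a_1 \geq \dots \geq a_c$ in $\{1,2,2p,2p^2,\dots\}$ such that, with $y_i = \beta x_i$, the algebra $K$ is generated by the terms of degree at least $a_i$ in the sequences
$$ x_i,\ y_i,\ y_i^p,\ y_i^{p^2},\ \dots \qquad (1 \leq i \leq c).$$
(When $p=2$, $y_i=x_i^2$.) This is known \cite{bh,k1}, and is reproved in Proposition~\ref{K prop}. Following \cite{k1}, one calls $[a_1,\dots,a_c]$ the {\em type} of $G$ and puts
$$ e(G) = \sum_{i=1}^c (a_i-1), \qquad
h(G) = \begin{cases} 0 & \text{if } a_1=1, \\ 1 & \text{if } a_1=2, \\ a_1/p & \text{if } a_1>2. \end{cases}$$

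\subsection{The theorems}

\begin{thm}[Kuhn] \label{main thm} Let $G$ be a finite group with a $p$--central Sylow $p$--subgroup $P$. Then
$$ d_0(G) = d_0(P) = e(P) \quad \text{and} \quad d_1(G) = d_1(P) = e(P)+h(P).$$
If $G$ is itself $p$--central, then also $e(G)=e(P)$ and $h(G)=h(P)$.
\end{thm}

We deduce this from the following description of the cohomology ring.

\begin{thm} \label{chain thm} If $G$ is $p$--central, there is a chain of ideals
$$ 0 = F_0 \subset F_1 \subset \dots \subset F_r = H^*(G),$$
closed under Steenrod operations, with the following properties.
\medskip

\noindent{\bf (a)} Each $F_i/F_{i-1}$ is isomorphic to a suspension $\Sigma^{k_i}K$, by a map that is linear over both $H^*(G)$ and the Steenrod algebra.
\medskip

\noindent{\bf (b)} $k_1 = e(G)$, and $k_i<e(G)$ for $i>1$.
\end{thm}

Kuhn's theorem on the top primitive class also follows: see Corollary~\ref{top cor}. We do not revisit his estimates for groups whose Sylow subgroups are not $p$--central.

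\subsection{Sources of the ideas}

The use of the $H^*(C)$--coaction and its leading terms comes from C.~Broto and Henn's proof \cite{bh} of J.~Duflot's depth theorem \cite{duflot}. The action on a product of spheres is well known. For $p=2$, its equivariant cohomology is identified as in Lemma~\ref{sphere lemma}(c) by A.~Adem and E.~Yal\c{c}\i n \cite[\S 1]{ay}, and it supplies by geometry the instance of Benson--Carlson duality that we need. The role of the top primitive in computing $d_0$, and the embedding used for Proposition~\ref{K prop}(b), are in \cite[Lem.~2.11]{k2}. Two further ideas are from \cite[\S 7]{k1}: computing $d_1$ from a filtration by suspensions of $K$, and keeping track of the character by which automorphisms act on the top primitive. The fusion argument in Lemma~\ref{Sylow lemma} is classical.

What we add is the direct construction of such a filtration by {\em ideals}. Duality then locates its highest term at once, and a single argument gives the lower bounds for $P$ and for $G$.

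\subsection{Organization of the paper}

Background on $d_0$ and $d_1$ is in \S\ref{U section}, and the algebra $K$ is studied in \S\ref{K section}. Theorem~\ref{chain thm} is proved in \S\ref{chain section} and Theorem~\ref{main thm} in \S\ref{proof section}. A complement and two examples make up \S\ref{last section}. All elements and ideals are homogeneous.

\section{Upper bounds for $d_0$ and $d_1$} \label{U section}

Let $J(n)$ be the injective unstable module representing $M \mapsto \Hom_{\F_p}(M^n,\F_p)$. It is finite, and zero above degree $n$. We quote the theorem of Carlsson, Miller, and Lannes--Zarati (see \cite{lz} and \cite[Ch.~2--3]{schwartz}): {\em if $V$ is an elementary abelian $p$--group, then $H^*(V)$ contains no nonzero suspension, and $H^*(V) \otimes J(n)$ is injective in $\U$.} Note also that submodules and quotients of a $d$--fold suspension are $d$--fold suspensions. The next lemma is standard.

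\begin{lem} \label{U lemma} {\bf (a)} If $E \in \U$ is finite and zero above degree $d$, then $H^*(V) \otimes E$ has $d_0 \leq d_1 \leq d$.
\medskip

\noindent{\bf (b)} If $0 \ra M_1 \ra M_2 \ra M_3 \ra 0$ is exact in $\U$, then
$$ d_sM_2 \leq \max\{d_sM_1,d_sM_3\}, \quad d_0M_1 \leq d_0M_2, \quad d_1M_1 \leq \max\{d_1M_2,d_0M_3\}.$$
\end{lem}

\begin{proof} (a) Resolve $E$ by finite sums of modules $J(n)$ with $n \leq d$, and tensor with $H^*(V)$. This gives an injective resolution, so it suffices to show that $\Hom_{\U}(N,H^*(V) \otimes J(n))=0$ for $N \in \Nil_{d+1}$ and $n \leq d$. By injectivity we may take $N$ to be a $(d+1)$--fold suspension. The target has a finite filtration with quotients $\Sigma^kH^*(V)$, $k \leq d$, and none of these contains a nonzero $(d+1)$--fold suspension.

(b) Use the long exact sequence for $\Ext^*_{\U}(N,-)$.
\end{proof}

\section{The image of restriction} \label{K section}

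In this section and the next, $G$ is $p$--central. We write $M=H^*(G)$ and $H=H^*(C)$. Let $\rho: M \ra H$ be restriction, with kernel $I$ and image $K$.

\subsection{The coaction and Chern classes}

Multiplication $C \times G \ra G$ induces a map of unstable algebras $\mu: M \ra H \otimes M$. It makes $M$ a comodule over the Hopf algebra $(H,\Delta)$, and
\begin{equation} \label{leading term}
\mu(a) \equiv \rho(a) \otimes 1 \mod H \otimes M^{>0}.
\end{equation}
As $\rho$ is a comodule map, $I$ and $K$ are subcomodules of $M$ and $H$. An element $z$ of a comodule is {\em primitive} if the coaction sends it to $1 \otimes z$. Elements of lowest degree are primitive, so {\em a comodule without nonzero primitives is zero}.

Each $x \in H^1(C)$ determines a complex character $\chi$ of $C$ with first Chern class $y=\beta x$. Let $V(x)$ be the induced unitary representation of $G$, of dimension $n=[G:C]$. The central subgroup $C$ acts on $V(x)$ by the scalar $\chi$, so the total Chern class of $V(x)$ restricts to $(1+y)^n$. In particular,
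\begin{equation} \label{powers}
y^q \in K \quad \text{for all } y \in \beta H^1(C), \quad \text{where $q$ is the $p$--part of $n$.}
\end{equation}

\subsection{The structure of $K$ and of $H/K$}

Let $\Pi \subset H$ be the span of the classes $x$ and $(\beta x)^{p^j}$, for $x \in H^1(C)$ and $j \geq 0$. It is closed under Steenrod operations, and $\Delta b = b \otimes 1 + 1 \otimes b$ for $b \in \Pi$. Write $e=e(G)$ and $h=h(G)$.

\begin{prop} \label{K prop} {\bf (a)} $K$ has the form stated in \S\ref{invariants subsection}, and $H$ is a free $K$--module on a basis which contains $1$ and has top degree $e$.
\medskip

\noindent{\bf (b)} $d_0(\Sigma^kK) \leq k$ and $d_1(\Sigma^kK) \leq k+h$ for all $k \geq 0$.
\medskip

\noindent{\bf (c)} If $h>0$, then $U = \Pi^h/(\Pi^h \cap K)$ is nonzero. Regarding $U$ as an unstable module concentrated in degree $h$, multiplication gives an embedding $K \otimes U \hra H/K$ in $\U$.
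\end{prop}

\begin{proof} (a) The Bockstein and then the $p$th power give linear isomorphisms $\Pi^1 \ra \Pi^2 \ra \Pi^{2p} \ra \cdots$, and these operations preserve $K$. So $\Pi \cap K$ defines an increasing chain of subspaces of $H^1(C)$, which is exhaustive by \eqref{powers}. Choose a basis $x_1,\dots,x_c$ adapted to this chain. Then $B = \{x_i, y_i^{p^j}\}$ is a basis of $\Pi$, and $B \cap K$ spans $\Pi \cap K$. Let $a_i$ be the degree of the first term of $x_i,y_i,y_i^p,\dots$ that lies in $K$, and order the basis so that the $a_i$ are nonincreasing.

By a {\em monomial} we mean a product $\prod_{b \in B} b^{n_b}$ with $0 \leq n_b<p$, and with $n_b \leq 1$ if $b$ has degree $1$. The monomials form a basis of $H$. Those involving only $B \cap K$ span the subalgebra $K' \subseteq K$ generated by $B \cap K$. We claim that
\begin{equation} \label{claim}
\Delta u - 1 \otimes u \in H \otimes K' \quad \Longrightarrow \quad u \in K' + \Pi.
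\end{equation}
Indeed, the coproduct of a monomial $m$ is a combination of tensors $m' \otimes m''$ of monomials whose exponents add up to those of $m$. So there is no cancellation between the coproducts of different monomials. If $m$ occurs in $u$ and involves some $b \notin K$, then $(m/b) \otimes b$ occurs in $\Delta m$ with coefficient $\pm n_b \neq 0$. Hence it occurs in $\Delta u$, and the hypothesis forces $m=b$. This proves \eqref{claim}.

An element of lowest degree in $K \smallsetminus K'$ would satisfy the hypothesis of \eqref{claim}, and so would lie in $K' + (\Pi \cap K) = K'$. Thus $K=K'$. It follows that the monomials involving only $B \smallsetminus K$ form a $K$--basis of $H$. Their top degree is $\sum (a_i-1) = e$.

(b) By its definition, $h$ is the largest degree in $B \smallsetminus K$, or $0$ if this set is empty. So \eqref{claim} shows that the primitives of the comodule $H/K$ lie in degrees at most $h$. The composite
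$$ H/K \ra H \otimes H/K \ra H \otimes (H/K)^{\leq h}$$
of the coaction and the truncation is a map of comodules and of unstable modules. Its kernel contains no nonzero primitive, so is zero. Lemma~\ref{U lemma} now gives $d_0(\Sigma^kH/K) \leq k+h$ and $d_1(\Sigma^kH) \leq k$. Apply Lemma~\ref{U lemma}(b) to $\Sigma^kK \subseteq \Sigma^kH$.

(c) The elements of degree $h$ in $B \smallsetminus K$ give a basis of $U$. Together with $1$ they are part of a $K$--basis of $H$, so the map is injective. Steenrod operations of positive degree send $\Pi^h$ into $\Pi^{>h} \subseteq K$, so the map is in $\U$ by the Cartan formula.
\end{proof}

\section{The chain of ideals} \label{chain section}

\subsection{A product of spheres}

Let $V_i=V(x_i)$, with Euler class $\zeta_i \in H^{2n}(G)$. Since $\rho(\zeta_i)=y_i^n$, the $\zeta_i$ generate a polynomial algebra $A \subseteq M$ on which $\rho$ is injective. For an $A$--module $T$, write $\bar T = T \otimes_A \F_p$. The group $G$ acts on the product of unit spheres
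$$ X = S(V_1) \times \dots \times S(V_c), \qquad \text{of dimension } D=c(2n-1).$$

\begin{lem} \label{sphere lemma} {\bf (a)} The Borel cohomology $H^*_G(X)$ is a Poincar\'e duality algebra with top degree $D$.
\medskip

\noindent{\bf (b)} $M$ is a finitely generated $A$--module.
\medskip

\noindent{\bf (c)} If $M$ is free over $A$, then $\bar M \simeq H^*_G(X)$ as algebras.
\end{lem}

\begin{proof} An element of order $p$ lies in $C$, so it acts on some $V_i$ by a scalar other than $1$ and has no fixed point in $X$. Thus the isotropy groups have order prime to $p$, and $H^*_G(X)=H^*(X/G)$. The action preserves orientation. If $G$ is a $p$--group, $X/G$ is therefore a closed connected oriented manifold. In general it is locally $\mathbb R^D/\Gamma$, with $\Gamma<SO(D)$ of order prime to $p$, and so is a closed connected oriented mod $p$ homology manifold. Poincar\'e duality (see \cite[Ch.~V]{bredon}) gives (a).

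Let $X_j$ be the product of the first $j$ spheres, so that $H^*_G(X_0)=M$. The Gysin sequence for $X_j \ra X_{j-1}$ gives an injection
$$ H^*_G(X_{j-1})/(\zeta_j) \hra H^*_G(X_j),$$
which is onto if $\zeta_j$ is not a zero divisor on $H^*_G(X_{j-1})$. Induction on $j$ proves (c). If the target is finitely generated over the Noetherian ring $A$, then so is the source, and then so is $H^*_G(X_{j-1})$ by the graded Nakayama lemma. Downward induction from (a) proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{chain thm}(a)}

Call an ideal of $M$ {\em invariant} if it is a subcomodule and is closed under Steenrod operations.

\begin{lem} \label{key lemma} Let $R$ be the quotient of $M$ by a proper invariant ideal. Then $R$ has a nonzero primitive $z$ of largest degree. Its annihilator in $M$ is $I$, and it is killed by all Steenrod operations of positive degree.
\end{lem}

\begin{proof} If $z \in R$ is any primitive and $a \in M$, then \eqref{leading term} gives
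\begin{equation} \label{key formula}
\mu(az) = \mu(a)(1 \otimes z) \equiv \rho(a) \otimes z \mod H \otimes R^{>|z|}.
\end{equation}
It follows that linearly independent primitives $z_j$ are independent over $A$. For if $\sum a_jz_j=0$ with all $a_j \in A$ nonzero, and $k$ is the least degree of a $z_j$, then applying $\mu$ gives $\sum_{|z_j|=k} \rho(a_j) \otimes z_j=0$, which is impossible. As $R$ is finitely generated over $A$, its primitives form a finite dimensional space. This space contains $1$, so it has a nonzero element $z$ of largest degree.

Steenrod operations preserve primitives, so those of positive degree kill $z$. By the equality in \eqref{key formula}, $Iz$ is a subcomodule of $R$. It lies in degrees greater than $|z|$, so it has no nonzero primitives, and $Iz=0$. Conversely, if $az=0$, then $\rho(a)=0$ by \eqref{key formula}.
\end{proof}

With $z$ as in the lemma, $Mz$ is a subcomodule of $R$, and $\rho(a) \otimes z \mapsto az$ is an isomorphism $K \otimes \F_pz \simeq Mz$. By the Cartan formula, $Mz$ is closed under Steenrod operations and is isomorphic to $\Sigma^{|z|}K$ in $\U$.

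Now put $F_0=0$. Given a proper invariant ideal $F_{i-1}$, apply the lemma to $M/F_{i-1}$, and let $F_i$ be the preimage of $Mz$. This is a strictly larger invariant ideal. Since $M$ is a Noetherian $A$--module, the chain reaches $M$ in finitely many steps. \qed

\subsection{Proof of Theorem~\ref{chain thm}(b)}

The algebra $H$ is free over $\rho(A) = \F_p[y_1^n,\dots,y_c^n]$, and $\bar H$ has top degree $D$. By Proposition~\ref{K prop}(a), $K$ is an $A$--module summand of $H$, and so is free over $A$. By the same proposition, $\bar H$ is free over $\bar K$ on a basis of top degree $e$. Hence $\bar K$ has top degree $D-e$.

As each $F_i/F_{i-1}$ is free over $A$, the chain splits over $A$, and $M$ is free. So the $\bar F_i$ form a chain of ideals in $\bar M \simeq H^*_G(X)$, and
$$ \bar F_i/\bar F_{i-1} \simeq \Sigma^{k_i}\bar K \quad \text{has top degree } k_i+D-e.$$
In a Poincar\'e duality algebra, every nonzero ideal contains the top class. Thus $\bar F_1$ has top degree $D$, while $\bar M/\bar F_1$ is zero in degrees $D$ and above. This says that $k_1=e$, and that $k_i<e$ for $i>1$. \qed

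\section{Calculation of $d_0(G)$ and $d_1(G)$} \label{proof section}

Now let $G$ be any finite group with a $p$--central Sylow subgroup $P$. Put
$$ C=C(P), \qquad K=K(P), \qquad L=C_G(C), \qquad W=N_G(C)/L.$$
Since $P \leq L$, the group $W$ has order prime to $p$. If $G$ is $p$--central, then $L=G$ and $W$ is trivial, so that only part (a) of the next lemma is needed.

\subsection{Passing to the centralizer of $C$}

\begin{lem} \label{Sylow lemma} {\bf (a)} $L$ is $p$--central, with $C(L)=C$ and $K(L)=K$.
\medskip

\noindent{\bf (b)} Restriction gives an isomorphism $H^*(G) \simeq H^*(L)^W$.
\medskip

\noindent{\bf (c)} $(K \otimes Z)^W \neq 0$ for every nonzero $\F_p[W]$--module $Z$.
\end{lem}

\begin{proof} (a) An element of order $p$ in $L$ is conjugate in $L$ to an element of $C$, so lies in $C$. Clearly $K(L) \subseteq K$. Conversely, as $C$ is central in $L$, the double coset formula shows that the transfer of $a \in H^*(P)$ to $L$ restricts to $[L:P]\,a|_C$.

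(b) Suppose that $Q$ and $gQg^{-1}$ are subgroups of $P$. Both $C$ and $g^{-1}Cg$ centralize $Q$. So there is $u \in C_G(Q)$ such that $C$ and $(gu)^{-1}C(gu)$ lie in a common $p$--subgroup. A $p$--subgroup of $G$ has at most $|C|$ elements of order dividing $p$, so these two groups are equal. Thus conjugation by $g$ agrees on $Q$ with conjugation by $gu \in N_G(C)$. By the stable elements theorem \cite[XII.10.1]{ce}, $H^*(G) \simeq H^*(N_G(C)) \simeq H^*(L)^W$.

(c) By \eqref{powers}, $K$ contains the domain $S=\F_p[y_1^q,\dots,y_c^q]$, on which $W$ acts faithfully. Choose $v \in Z$ and a linear form $\lambda$ with $\lambda(v) \neq 0$. By Dedekind's lemma on the independence of automorphisms, $\sum_{w \in W} \lambda(wv)\,wa \neq 0$ for some $a \in S$. So the invariant $\sum_{w \in W} wa \otimes wv$ is nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{main thm}}

By Lemma~\ref{Sylow lemma}(a), $L$ and $P$ have the same invariants $e$ and $h$. Taking $L=G$ gives the last sentence of the theorem. It remains to show that $d_0(G)=e$ and $d_1(G)=e+h$, since this includes the case $G=P$.

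Apply Theorem~\ref{chain thm} to $M=H^*(L)$, and write $F=F_1$. Proposition~\ref{K prop}(b) and Lemma~\ref{U lemma}(b) give $d_0M \leq e$ and $d_1M \leq e+h$. As $H^*(G) \simeq M^W$ is a direct summand of $M$ in $\U$, we have
$$ d_0(G) \leq e \quad \text{and} \quad d_1(G) \leq e+h.$$

Since $k_i<e$ for $i>1$, the same results show that
\begin{equation} \label{vanishing}
\Hom_{\U}(N,M/F)=0 \quad \text{for every $e$--fold suspension } N.
\end{equation}
So $F$ is the largest $e$--fold suspension contained in $M$, and is therefore preserved by $W$. Let $\omega$ be the one dimensional $W$--module $F^e$. Multiplication is then a $W$--equivariant isomorphism $K \otimes \omega \simeq F$ in $\U$. By Lemma~\ref{Sylow lemma}(c), $F^W$ is nonzero. It is an $e$--fold suspension inside $M^W$, and so $d_0(G)=e$.

If $h=0$ we are done, because $d_1 \geq d_0$. Otherwise let
$$ N = (K \otimes U \otimes \omega)^W,$$
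with $U$ as in Proposition~\ref{K prop}(c). This is a nonzero $(e+h)$--fold suspension, and it embeds in $(H/K \otimes \omega)^W$, where $H=H^*(C)$. Consider the exact sequences
\begin{gather*}
0 \ra F^W \ra (H \otimes \omega)^W \ra (H/K \otimes \omega)^W \ra 0, \\
0 \ra F^W \ra M^W \ra (M/F)^W \ra 0.
\end{gather*}
There is no nonzero map from $N$ to $H \otimes \omega \simeq \Sigma^eH$, since $h>0$. There is none from $N$ to $M/F$, by \eqref{vanishing}. So the two long exact sequences give injections
$$ 0 \neq \Hom_{\U}(N,(H/K \otimes \omega)^W) \hra \Ext^1_{\U}(N,F^W) \hra \Ext^1_{\U}(N,M^W).$$
Hence $d_1(G) \geq e+h$, and the theorem is proved. \qed

\section{The top primitive, and examples} \label{last section}

The chain also yields \cite[Thm.~2.8]{k1}, Kuhn's refinement of a theorem of Adem and D.~Karagueuzian \cite{ak}.

\begin{cor} \label{top cor} Let $G$ be $p$--central, and let $A' \subseteq H^*(G)$ be a subalgebra restricting isomorphically onto $K$. The space of primitives in $H^*(G)$ and the quotient $H^*(G) \otimes_{A'} \F_p$ both have top degree $e(G)$, and are one dimensional there. A nonzero primitive $z$ of this degree is killed by all Steenrod operations of positive degree. If $G$ is a $p$--group with no direct factor of order $p$, then $z$ restricts to zero on every proper subgroup.
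\end{cor}

\begin{proof} The chain shows that $H^*(G)$ is free over $A'$ on generators of degrees $k_1,\dots,k_r$. By construction, $k_1=e(G)$ is the largest degree of a primitive. Any primitive of this degree is killed by the operations of positive degree, so it lies in the line $F_1^{e(G)}$ by \eqref{vanishing}.

For the last statement, let $Q<G$ have index $p$. The hypothesis gives $C \leq Q$. So $K(G) \subseteq K(Q)$ and $e(Q) \leq e(G)$. If the primitive $z|_Q$ is nonzero, then $e(Q)=e(G)$, and $z|_Q$ generates the first ideal for $Q$. Restriction between the first ideals is thus a suspension of the inclusion $K(G) \subseteq K(Q)$, which splits over $A$ because $K(G) \subseteq H$ does. The arguments of \S\ref{chain section} use only the action of $C$ on the $V_i$, so they apply to $Q$ with the same $X$ and $A$. They show that $H^*(X/G) \ra H^*(X/Q)$ is injective on $\bar F_1$, which contains the top class. This is impossible for a $p$--fold covering of closed connected oriented manifolds.
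\end{proof}

\begin{rem} The condition on direct factors does not appear in the arXiv version of \cite[Thm.~2.8]{k1}, but it is needed: if $G=\Z/p \times Q$, then $z$ is inflated from $Q$.
\end{rem}

\begin{ex} For $G=Q_8$ and $p=2$, we have $K=\F_2[x^4]$, and the degrees $k_i$ are $3,2,2,1,1,0$. The space $U$ is spanned by $x^2$. So $d_0(Q_8)=3$ and $d_1(Q_8)=5$, as first computed in \cite{hls}.
\end{ex}

\begin{ex} Let $G$ be dihedral of order $18$, and $p=3$. Then $L=\Z/9$, $K=\F_3[y]$, and $W=\Z/2$ acts by the sign on $y$, $U$, and $\omega$. The top primitive $z \in H^1(L)$ does not come from $G$. However, $F^W=\F_3[y^2]\,yz$ and $N \simeq \Sigma^2\F_3[y^2]$ are nonzero, and they show that $d_0(G)=1$ and $d_1(G)=2$.
\end{ex}

\end{document}
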